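\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\G}{\Gamma}
\newcommand{\gives}{\rightsquigarrow}
\DeclareMathOperator{\Int}{int}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}
\title{Prescribing the folds and cusps of a knotted surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hass proved that a closed connected surface of genus $g\ge1$ in $\R^3$ can be isotoped so that the fold curves of its vertical projection form an unlink with at most $g$ components. We show that one unknotted fold curve with two cusps always suffices, and that this is optimal. More generally, for every closed connected surface in $\R^3$ we determine exactly which configurations of convex folds, concave folds and signed cusps can be realized by an isotopy. An Euler characteristic identity is the only obstruction, unless all folds are of the same kind.
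\end{abstract}
\maketitle

\section{Introduction}

Throughout, $F\subset\R^3$ is a smooth closed connected surface of genus $g$, and $M$ is the compact region it bounds. The \emph{fold set} of $F$ is the singular set of the projection $(x,y,z)\mapsto(x,y)$ restricted to $F$. Generically it is a link.

\subsection*{Previous results}
Hass \cite[Theorem 1]{H} proved that if $g\ge1$, then $F$ can be isotoped so that its fold set is an unlink with at most $g$ components. He obtained a single unknot when $F$ is built by adding tubes to one sphere. He also showed that any one curve on $F$ can be made into a component of the fold set. He asked whether the bound $g$ can be improved, how few cusps an unlinked fold set can have, and which collections of curves can be the full fold set \cite[Questions 1--3]{H}.

Bellettini, Beorchia, Paolini and Pasquarelli \cite{BBPP} showed that all cusps can be removed by an isotopy, if the fold set is allowed to change. Menasco and Nichols \cite[Theorem 1.3]{MN} characterized the cusp-free fold sets of embedded spheres by a Gauss--Bonnet condition, and raised the same question for fold sets with cusps. For arbitrary smooth maps from a surface to the plane, the possible folds and cusps were determined by Eliashberg \cite{E}; see also Ryabichev \cite{R}. Those maps need not lift to embeddings, let alone to embeddings in a given isotopy class.

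\subsection*{New results}
Our first theorem answers Hass's first two questions completely. The terms \emph{generic} and \emph{thickening} are defined below.

\begin{thm}\label{A}
Every closed connected surface $F\subset\R^3$ is isotopic to a generic surface whose fold set is a single unknotted curve with exactly two cusps.

More precisely, let $n\ge1$ and $c\ge0$. Then $F$ is isotopic to a generic surface whose fold set is an $n$-component unlink with exactly $c$ cusps if and only if one of the following holds:
\begin{enumerate}
\item $c$ is even and positive;
\item $c=0$, $n\ge2$ and $n\equiv g+1\pmod 2$;
\item $c=0$, $n=1$ and $M$ is a thickening of a Seifert surface of the unknot.
\end{enumerate}
\end{thm}

In case (3), $M$ is a handlebody of even genus. So for a single fold curve, two cusps are necessary whenever $g$ is odd or $M$ is not a handlebody. By (2), every surface also has a position with no cusps in which the fold set is an unlink of two or three components.

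Theorem \ref{A} follows from a classification of all possible fold sets. Let $\rho$ be a smooth function with $M=\{\rho\le0\}$ and with $0$ as a regular value. The fold set is $\{\rho=\rho_z=0\}$. A point of it is
\begin{itemize}
\item a \emph{convex fold} if $\rho_{zz}>0$, and a \emph{concave fold} if $\rho_{zz}<0$;
\item a \emph{cusp} if $\rho_{zz}=0$, $\rho_{zzz}\neq0$ and $d(\rho_z|_F)\ne0$. The \emph{sign} of the cusp is the sign of $\rho_{zzz}$.
\end{itemize}
These are Whitney's folds and cusps, and the definitions do not depend on $\rho$. We call $F$ \emph{generic} if it has no other singular points. In \cite{H} the projected fold curves are also required to be in general position. A small perturbation achieves this and changes the data below only by an isotopy.

A \emph{splitting} of $F$ is a decomposition $F=F_+\cup F_-$ into nonempty compact subsurfaces, possibly disconnected, with
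\[
F_+\cap F_-=\partial F_+=\partial F_-=:\G .
\]
A \emph{pattern} $P$ on $F$ consists of
\begin{itemize}
\item a splitting;
\item a finite set of points of $\G$, called cusps, each with a sign $\pm$;
\item a label, convex or concave, on each component of the rest of $\G$, such that the label changes at every cusp.
\end{itemize}
Each component of $\G$ thus carries an even number of cusps. Let $m(P)$ be the sum of the signs of the cusps. We call $P$ \emph{balanced} if
\[
\chi(F_+)-\chi(F_-)+m(P)=0 .
\]
A generic surface has a natural pattern, with $F_\pm=F\cap\{\pm\rho_z\ge0\}$. A pattern $P$ on $F$ is \emph{realizable} if there is an ambient isotopy $H_t$ of $\R^3$ such that $H_1(F)$ is generic with natural pattern $H_1(P)$.

Finally, let $S$ be a compact surface with nonempty boundary. Let $r\colon S\to[0,\infty)$ be smooth, with $r^{-1}(0)=\partial S$ and $dr\neq0$ along $\partial S$. Put
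\[
N=\{(p,t)\in S\times\R: t^2\le r(p)\}.
\]
This is $S\times[-1,1]$ with rounded corners. If $e\colon N\to M$ is a diffeomorphism, we call $M$ a \emph{thickening} of $e(S\times0)$. We call $F_\pm=e(\partial N\cap\{\pm t\ge0\})$ a \emph{product splitting}. In other words, $(M,\G)$ is a product sutured manifold.

\begin{thm}\label{B}
A pattern on a closed connected surface in $\R^3$ is realizable if and only if either
\begin{enumerate}
\item[(a)] it is balanced and both labels occur, or
\item[(b)] all of $\G$ is labelled convex and the splitting is a product.
\end{enumerate}
In particular, every balanced pattern with at least one cusp is realizable.
\end{thm}

Condition (a) does not involve the knotting of $F$ or of $\G$.

\begin{cor}\label{C}
The curves $\G$ of every splitting of $F$ become the full fold set after an ambient isotopy. With $d=|\chi(F_+)-\chi(F_-)|$, the numbers of cusps in realizable patterns with this splitting are exactly $d,d+2,d+4,\dots$, with one exception: $0$ does not occur if $\G$ is connected and the splitting is not a product.
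\end{cor}

This answers Hass's third question when the curves move with the surface. We do not treat the version in which they are held fixed in space.

\subsection*{Method and credit}
We keep $F$ fixed, bend the vertical vector field, and then straighten it. The freedom to change the tangencies of a gradient-like field with the boundary of a manifold was studied by Katz \cite{K1}, \cite[\S3]{K2}, and Lemma \ref{crit} is an ambient version of his idea. He also observed that convex traversing flows live only on handlebodies \cite{K1}. Creating and merging cusps are classical operations \cite{L,E}, used for embedded surfaces in \cite{BBPP}; we prove the versions we need. The main step, in Section \ref{s:both}, combines them so as to move and cancel cusps without changing the isotopy class of the pair $(F,\G)$.

Theorem \ref{B} conflicts with a count of spheres with three fold curves stated in \cite[Theorem 1.4]{MN}. Section \ref{s:check} verifies the relevant examples directly.

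\section{A criterion for realizability}

Every orientation-preserving diffeomorphism of $\R^3$ is isotopic to the identity, and every isotopy of $F$ within itself extends to $\R^3$. So realizability is unaffected if we apply such a diffeomorphism to $(F,P)$, or if we isotope $P$ in $F$.

The following lemma is the classical cusp formula \cite{E,Q}. We recall the argument to fix the signs.

\begin{lemma}\label{euler}
Every realizable pattern is balanced.
\end{lemma}

\begin{proof}
Let $F$ be generic, and perturb it so that its projection is stable, hence triangulable. Give weight $\pm1$ to points of $\Int F_\pm$, weight $0$ to folds, and to each cusp its sign. The weight is $1$, $0$ or $-1$ according as the upward vertical line leaves $M$, stays on one side of $F$, or enters $M$. So the weights on each vertical line sum to zero. Integrating with respect to the compactly supported Euler characteristic gives
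\[
\chi_c(\Int F_+)-\chi_c(\Int F_-)+m(P)=0.
\]
Finally $\chi_c(\Int F_\pm)=\chi(F_\pm)$, since $\chi(\G)=0$.
\end{proof}

Call a vector field $V$ on $\R^3$ \emph{ascending} if $dz(V)>0$ everywhere and $V=\partial_z$ outside a compact set. By a partition of unity, any field with $dz(V)>0$ along a compact submanifold extends to an ascending field.

\begin{lemma}\label{straight}
If $V$ is ascending, some orientation-preserving diffeomorphism of $\R^3$ carries $V$ to a positive function times $\partial_z$.
\end{lemma}

\begin{proof}
Rescale so that $dz(V)=1$. The field is bounded, so its flow $\varphi_t$ is complete. Each orbit meets each horizontal plane exactly once, transversally. Hence $\Psi(x,y,z)=\varphi_z(x,y,0)$ is an orientation-preserving diffeomorphism with $\Psi_*\partial_z=V$. Take $\Psi^{-1}$.
\end{proof}

Given a splitting, choose $u\colon F\to\R$ with $0$ as a regular value and $F_\pm=\{\pm u\ge0\}$. Let $W$ be a vector field along $\G$ that is tangent to $F$, and put
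\[
\kappa=du(W)\colon\G\to\R .
\]
At a zero of $\kappa$ the field $W$ is tangent to $\G$, so $d\kappa(W)$ is defined. We say that $W$ \emph{presents} the pattern $P$ if $\kappa>0$ on the convex part of $\G$, $\kappa<0$ on the concave part, and at each cusp $d\kappa(W)$ is nonzero and has the sign of the cusp. This does not depend on $u$. Thus $W$ points into $F_+$ along convex arcs, and into $F_-$ along concave arcs.

\begin{lemma}\label{crit}
Let $\nu$ be the outward unit normal of $F$. A pattern $P$ is realizable if
\begin{enumerate}
\item[(i)] all points with $\nu=\partial_z$ lie in $\Int F_+$, and all points with $\nu=-\partial_z$ lie in $\Int F_-$; and
\item[(ii)] $P$ is presented by a field $W$ with $dz(W)>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Normalize $\rho$ so that $d\rho(\nu)=1$. Extend $W$ to a tangent field on $F$ near $\G$, and put $V_0=W+u\nu$. Near $\G$ we have $dz(V_0)>0$ and $d\rho(V_0)=u$. On $\Int F_\pm$ put $V_\pm=\partial_z\pm\nu$. By (i),
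\[
dz(V_\pm)=\pm\, d\rho(V_\pm)=1\pm dz(\nu)>0 .
\]
A partition of unity gives a field $V$ along $F$ such that $V=V_0$ near $\G$, $dz(V)>0$, and $\pm V\rho>0$ on $\Int F_\pm$. Extend it to an ascending field.

On $F$ near $\G$ we have $V\rho=u$. Along $\G$ the field $V=W$ is tangent to $F$, so $V^2\rho=\kappa$ there. At a zero of $\kappa$ it is tangent to $\G$, so $V^3\rho=d\kappa(W)$ there.

Multiplying $V$ by a positive function multiplies $V\rho$ by that function. It preserves the order and sign of the first nonzero term among $V\rho,V^2\rho,V^3\rho$. So the diffeomorphism of Lemma \ref{straight} carries $F$ to a generic surface, and $P$ to its natural pattern.
\end{proof}

\begin{lemma}\label{start}
Every splitting underlies some realizable pattern.
\end{lemma}

\begin{proof}
Rotate $F$ so that $z|_F$ is a Morse function. Then only finitely many points have $\nu=\pm\partial_z$. Since $F$ is connected, any finite tuple of distinct points can be moved to any other by an isotopy of $F$. So (i) holds after an isotopy of the splitting.

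Now $z|_F$ has no critical points on $\G$, so its gradient $W$ along $\G$ satisfies $dz(W)>0$. After a small perturbation of $W$, the zeros of $\kappa$ are simple. Then $W$ presents a pattern, and Lemma \ref{crit} applies.
\end{proof}

\begin{remark}
Apart from the statements about folds and cusps, the last three proofs work unchanged for a closed connected hypersurface in $\R^k$, $k\ge3$. They show that after an isotopy, the singular set of the projection to $\R^{k-1}$ is the common boundary of any prescribed splitting, and is cut out transversally. Taking $F_-$ to be a small disc makes the singular set one unknotted $(k-2)$-sphere. Compare \cite[Question 4]{H}.
\end{remark}

\section{Two moves}

A \emph{vertical change} is a diffeomorphism $(x,y,z)\mapsto(x,y,f(x,y,z))$ with $f_z>0$. It takes generic surfaces to generic surfaces and preserves natural patterns. The natural pattern of a generic surface satisfies (i) and (ii), with $u=\rho_z|_F$, $W=\partial_z$ and $\kappa=\rho_{zz}$.

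Orient $\G$ as the boundary of $F_+$. A \emph{fold point} of a pattern $P$ is a point of $\G$ that is not a cusp. Let $p$ be a fold point and $w$ a word of even length in the signs $+,-$. Write $P[p;w]$ for the pattern obtained by inserting cusps with these signs, in order, in a short interval about $p$. Labels outside the interval are unchanged. The words $(+,-)$ and $(-,+)$ are the \emph{neutral pairs}.

\begin{lemma}[Birth]\label{birth}
If $P$ is realizable, so is $P[p;w]$ for every fold point $p$ and either neutral pair $w$.
\end{lemma}

\begin{proof}
We may assume that $F$ is generic with natural pattern $P$. Let $t$ be a parameter on $\G$ near $p$, running in either direction, and let $T=\partial_t$. The vector $T$ is not vertical, because $d\rho_z(T)=0$ and $\rho_{zz}\ne0$. After a linear vertical change we have $dz(T)>0$ on a short interval $I$ about $p$.

Choose $a\colon I\to\R$ equal to $1$ near $\partial I$ and with exactly two zeros $t_1<t_2$, both simple. Choose $b\colon I\to[0,\infty)$ vanishing near $\partial I$ and with $a+b\,dz(T)>0$. Put $W=a\partial_z+bT$ on $I$, and $W=\partial_z$ on the rest of $\G$. Then $dz(W)>0$, and $\kappa=a\rho_{zz}$ on $I$. At $t_i$ we have $b>0$ and
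\[
d\kappa(W)=b\,a'\rho_{zz}.
\]
So $W$ presents $P$ with two new cusps. Their signs, in the direction of $T$, are $-\sigma,\sigma$, where $\sigma$ is the sign of $\rho_{zz}(p)$. This pattern is realizable by Lemma \ref{crit}. The two directions of $T$ give the two neutral pairs.
\end{proof}

Now let $p\neq q$ be cusps of the same sign $\eps$. Let $\alpha\subset F_\eps$ be an embedded arc from $p$ to $q$ that meets $\G$ only at its ends, transversally. Call $\alpha$ \emph{admissible} if the convex arcs at $p$ and at $q$ lie on the same side of $\alpha$. To \emph{merge along} $\alpha$, transfer a thin band about $\alpha$ from $F_\eps$ to $F_{-\eps}$, round the corners, erase $p$ and $q$, and extend the labels along the two sides of the band.

Define the \emph{type} of a cusp to be the label just before it on the oriented curve $\G$. Consecutive cusps have different types. Since $F$ is orientable, the part of $\G$ just after $p$ and the part just before $q$ lie on the same side of $\alpha$. Therefore
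\begin{equation}\label{type}
\alpha\text{ is admissible if and only if $p$ and $q$ have different types.}
\end{equation}

\begin{lemma}[Merge]\label{merge}
Merging along an admissible arc takes realizable patterns to realizable patterns.
\end{lemma}

\begin{proof}
Assume that $F$ is generic with natural pattern $P$. At a cusp of sign $\eps$, the vector $\partial_z$ is tangent to $\G$. It points towards the convex arc if $\eps=+$, and towards the concave arc if $\eps=-$. By admissibility it points to the same side of $\alpha$ at $p$ and at $q$. So there is a tangent field $X$ on a neighbourhood of $\G\cup\alpha$ in $F$ that equals $\partial_z$ along $\G$ and is transverse to $\alpha$.

\emph{Step 1: we may assume that $dz(X)>0$ along $\alpha$.}
This already holds outside a compact subarc $\alpha_0\subset\Int\alpha$. Let $U$ be a small neighbourhood of $\alpha_0$ in $F$, with closure in $\Int F_\eps$. The field $\partial_z$ is transverse to $\Int F_\eps$. So for small $\tau_0$ the set
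\[
O=\{v+(0,0,\tau): v\in U,\ |\tau|<\tau_0\}
\]
is an open product neighbourhood with $O\cap F=U$.

Choose $h\colon U\to\R$ with $h=0$ and $dh(X)>0$ along $\alpha\cap U$. Extend it to $O$ by $h_z=0$. Let $\psi\ge0$ have compact support in $O$ and equal $1$ near $\alpha_0$. For $K,\delta>0$ put
\[
f=z+\delta\,\psi\arctan(Kh/\delta).
\]
Then $f_z=1+\delta\psi_z\arctan(Kh/\delta)$, which is positive for small $\delta$, independently of $K$. Along $\alpha$,
\[
df(X)=dz(X)+K\psi\,dh(X),
\]
which is positive for large $K$. Apply the vertical change given by $f$ to $F$, $\alpha$ and $X$. It is the identity near $\G$, so we still have $X=\partial_z$ along $\G$.

\emph{Step 2: change the splitting.}
Extend $\alpha$ slightly past its ends. The flow of $X$ gives coordinates $(s,t)$ on $F$ near $\alpha$ with $X=\partial_t$, $\alpha=[0,1]\times0$ and $p=(0,0)$. Let $u=\rho_z|_F$. At $p$ we have
\[
u=u_t=0,\qquad \eps u_s>0,\qquad \eps u_{tt}>0 .
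\]
The last inequality holds because $Xu=\kappa$ on $\G$ and $X(p)$ is tangent to $\G$, so that $u_{tt}=d\kappa(\partial_z)$ at $p$. Hence near $p$ we have $F_{-\eps}=\{s\le -a(t)\}$, where $a(0)=a'(0)=0$ and $a''(0)>0$. Likewise, near $q$ we have $F_{-\eps}=\{s\ge1+b(t)\}$, where $b(0)=b'(0)=0$ and $b''(0)>0$.

Take $Q=[-\eta,1+\eta]\times[-\eta',\eta']$, choosing first $\eta'$ and then $\eta$ small. Then $dz(X)>0$ on $Q$, and
\[
F_{-\eps}\cap Q=\{(s,t)\in Q: s\notin(0,1),\ \tau_-(s)\le t\le\tau_+(s)\}.
\]
Here $\tau_\pm$ vanish at $s=0,1$. For $s\notin[0,1]$ they are smooth and satisfy $-\eta'<\tau_-<0<\tau_+<\eta'$. Choose smooth functions $\tilde\tau_\pm$ on $[-\eta,1+\eta]$ that satisfy these inequalities everywhere and agree with $\tau_\pm$ near the two ends. Replace $F_{-\eps}\cap Q$ by $\{\tilde\tau_-(s)\le t\le\tilde\tau_+(s)\}$.

This is the merged splitting. Its two arcs in $Q$ are transverse to $X$, so $X$ presents the merged pattern, and (ii) holds. Nothing has changed outside $Q$. Inside $Q$ there is no horizontal tangent plane, because $dz(X)>0$. So (i) holds too, and Lemma \ref{crit} applies.
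\end{proof}

\section{Patterns with both labels}\label{s:both}

This section takes place entirely on the surface $F$. Write $P\gives P'$ if $P'$ is obtained from $P$ by births, merges and isotopies of $F$. If $P$ is realizable, then so is $P'$.

Let $R$ be a component of $F_{-\eps}$. An \emph{island} in $R$ is a disc $\Delta\subset\Int R$ that has been transferred to $F_\eps$, with labels and possibly cusps on $\partial\Delta$. We use two kinds of merge.

\emph{Detaching.} Let $p\in\partial R$ be a fold point of $P$, and let $v$ be a word of even length, possibly empty. In $P[p;(\eps,v,\eps)]$ the two outer inserted cusps have different types. By \eqref{type} we may merge them along an arc in $F_\eps$ parallel to the short interval between them. This cuts a disc off $F_\eps$. Up to isotopy, the result is $P$ together with an island in $R$ whose cusps are those of $v$.

\emph{Absorbing.} Suppose an island $\Delta$ in $R$ has exactly two cusps: a cusp $q'$ of sign $-\eps$, and another of sign $\sigma$. Suppose $\partial R$ has a cusp $q$ of sign $-\eps$ whose type differs from that of $q'$. Join $q$ to $q'$ by an arc in the connected surface $R\setminus\Int\Delta$, and merge. This joins $\Delta$ to the rest of $F_\eps$ by a band. The resulting finger retracts by an isotopy, which brings the other cusp of $\Delta$ to the position of $q$. So the island disappears, the sign of $q$ is replaced by $\sigma$, and nothing else changes.

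\begin{lemma}\label{transfer}
Let $P$ be a pattern, $R$ a component of $F_{-\eps}$, and $p,p'\in\partial R$ fold points. Let $w,w'$ be neutral pairs.
\begin{enumerate}
\item[(a)] If $\partial R$ contains a cusp of $P$ of sign $-\eps$, then $P[p;w]\gives P$.
\item[(b)] $P[p;w]\gives P[p';w']$.
\item[(c)] $P[p;(\eps,\eps)]\gives P[p';(\eps,\eps)]$.
\end{enumerate}
\end{lemma}

\begin{proof}
By an isotopy we may assume that $p\ne p'$.

(a) A birth just before or just after $w$ turns it into $(\eps,-\eps,-\eps,\eps)$. Detaching gives $P$ with an island carrying two cusps of sign $-\eps$. These have different types, so one of them differs in type from the given cusp on $\partial R$. Absorb the island there. Since $\sigma=-\eps$, the result is $P$.

(b) Insert $w'$ at $p'$ by a birth. One of the new cusps has sign $-\eps$. Now apply (a) to the pattern $P[p';w']$.

(c) Detaching gives $P$ with an island that has no cusps. Perform one birth on the island and one at $p'$. Choose the order of the second pair so that the two new cusps of sign $-\eps$ have different types. Absorb the island. Since $\sigma=\eps$, the neutral pair at $p'$ becomes $(\eps,\eps)$.
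\end{proof}

Call two components of $\G$ \emph{adjacent} if they lie on the boundary of the same component of $F_+$ or of $F_-$. Since $F$ is connected, any two components of $\G$ are joined by a chain of adjacent ones. So Lemma \ref{transfer}(b) holds for \emph{any} two fold points $p,p'$ of $P$.

\begin{lemma}\label{cancel}
If $P$ has a cusp, then $P[p;w]\gives P$ for every fold point $p$ and neutral pair $w$.
\end{lemma}

\begin{proof}
Let $q$ be a cusp of $P$, and call its sign $-\eps$. Let $R$ be the component of $F_{-\eps}$ that contains $q$. Move $w$ to $\partial R$ by Lemma \ref{transfer}(b), and apply Lemma \ref{transfer}(a).
\end{proof}

\begin{prop}\label{withcusp}
Every balanced pattern with at least one cusp is realizable.
\end{prop}

\begin{proof}
Fix a splitting, with curves $\G_1,\dots,\G_n$, and consider the patterns with this splitting. Call $P$ \emph{good} if $P[p;w]$ is realizable for some fold point $p$ and neutral pair $w$. By Lemma \ref{transfer}(b), this then holds for all $p$ and $w$.

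Realizable patterns are good by Lemma \ref{birth}. Good patterns with a cusp are realizable by Lemma \ref{cancel}. Since $P[p;w]$ always has cusps, it follows that
\begin{equation}\label{good}
P\text{ is good}\iff P[p;w]\text{ is realizable}\iff P[p;w]\text{ is good}.
\end{equation}
Let $\mathbf m(P)=(m_1,\dots,m_n)\in(2\Z)^n$, where $m_i$ is the sum of the signs on $\G_i$. Every vector in $(2\Z)^n$ arises from some pattern.

\emph{Step 1: goodness depends only on $\mathbf m(P)$.}
If $\G_i$ has cusps of both signs, then two consecutive cusps form a neutral pair. By \eqref{good} we may delete it. So we may assume that each $\G_i$ carries exactly $|m_i|$ cusps, all of one sign.

There remain two labellings of each $\G_i$. If $m_i\ne0$, they differ by a rotation of $\G_i$, which extends to an isotopy of $F$ supported near $\G_i$. If $m_i=0$, the circle is wholly convex or wholly concave. Both of these are obtained by deleting a neutral pair from the same circle with two opposite cusps: shrink its concave arc, or shrink its convex arc. By \eqref{good}, the labelling does not affect goodness. We may therefore speak of good vectors.

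\emph{Step 2: if $\mathbf m$ is good, so is every vector in $(2\Z)^n$ with the same coordinate sum.}
Let $\mathbf e_1,\dots,\mathbf e_n$ be the standard basis. Suppose $\G_i$ and $\G_j$ lie on the boundary of one component of $F_{-\eps}$. Choose $P$ with $\mathbf m(P)=\mathbf m-2\eps\mathbf e_i$, and choose fold points $p\in\G_i$ and $p'\in\G_j$. The pattern $P[p;(\eps,\eps)]$ is good and has cusps, so it is realizable. By Lemma \ref{transfer}(c), so is $P[p';(\eps,\eps)]$. Hence $\mathbf m+2\eps(\mathbf e_j-\mathbf e_i)$ is good.

Exchanging $i$ and $j$ gives the opposite change. The vectors $2(\mathbf e_j-\mathbf e_i)$, for adjacent $\G_i,\G_j$, generate the subgroup of $(2\Z)^n$ with coordinate sum zero. This proves Step 2.

By Lemmas \ref{start} and \ref{euler}, some good vector has coordinate sum $\chi(F_-)-\chi(F_+)$. So every balanced pattern is good, and those with a cusp are realizable.
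\end{proof}

\begin{prop}\label{nocusp}
Every balanced pattern with no cusps in which both labels occur is realizable.
\end{prop}

\begin{proof}
Let $P$ be such a pattern. Some two adjacent components of $\G$ have different labels. Join them by a properly embedded arc $\beta$ in a component of $F_{-\eps}$, for the appropriate sign $\eps$. Transfer a thin band about $\beta$ to $F_\eps$. Place a cusp of sign $\eps$ at the middle of each long side of the band, and extend the labels from the two ends. Call the resulting pattern $P'$.

We have lowered $\chi(F_\eps)$ by $1$ and raised $\chi(F_{-\eps})$ by $1$. So $\chi(F_+)-\chi(F_-)$ changes by $-2\eps$, while $m$ changes by $2\eps$. Thus $P'$ is balanced, and it is realizable by Proposition \ref{withcusp}. The arc that crosses the band between the two cusps is admissible. Merging along it gives $P$ up to isotopy.
\end{proof}

\section{Patterns with one label}

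\begin{prop}\label{one}
A pattern in which only one label occurs is realizable if and only if the label is convex and the splitting is a product.
\end{prop}

\begin{proof}
Such a pattern has no cusps. Suppose first that it is the natural pattern of a generic surface $F$. A point of $F$ that maximizes $x$ lies in the fold set, and the vertical line through it misses $\Int M$. So $\rho_{zz}\geq0$ there, and the label is convex.

Each component of the intersection of $M$ with a vertical line is therefore either a point of $\G$, or a segment that runs from $\Int F_-$ through $\Int M$ to $\Int F_+$. Let $S$ be the set of midpoints of these components. Let $r\colon S\to[0,\infty)$ be the square of half the length.

Away from $\G$, the implicit function theorem shows that $S$ is a smooth surface transverse to $\partial_z$, and that $r$ is smooth. Near a point of $\G$, the Malgrange preparation theorem gives
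\[
\rho=\lambda\cdot\big((z-\mu(x,y))^2-r_0(x,y)\big),\qquad\lambda>0,
\]
and $dr_0\neq0$ because $d\rho\neq0$. There $S$ is the graph of $\mu$ over $\{r_0\ge0\}$, and $r=r_0$. So $S$ is a compact smooth surface with boundary $\G$. The map $(p,t)\mapsto p+(0,0,t)$ is a diffeomorphism $N\to M$ that exhibits the splitting as a product.

Conversely, let $e\colon N\to M$ define a product splitting. Identify $S$ with $e(S\times0)$, cooriented by $\partial_t$. It is connected, since $M$ is. We first isotope $S$ until $\partial_z$ is positively transverse to it.

After a rotation, $S$ has only finitely many horizontal tangent planes. Since $\partial S\neq\emptyset$, we can isotope $S$ into itself so as to miss these points, by pushing in fingers from the boundary. Let $\nu$ be the positive unit normal of the smaller surface. The field $\partial_z+\nu$ is positively transverse to it and has positive $z$-component. Extend this field to an ascending one and apply Lemma \ref{straight}. By isotopy extension, we may carry $e$ along with these isotopies of $S$.

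The embeddings $(p,t)\mapsto e(p,\delta t)$ of $N$, for $0<\delta\le1$, are all isotopic. For small $\delta$ they extend to bicollars of $S$. By uniqueness of bicollars, $e$ is therefore ambient isotopic to the embedding $(p,t)\mapsto p+(0,0,\delta t)$, with $\delta$ small. For this embedding $\partial_z=\delta^{-1}\partial_t$, and we may take $\rho=t^2-r$ near the boundary. Then $\rho_z=2t/\delta$ and $\rho_{zz}>0$. So the natural pattern is the given splitting, labelled convex.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Lemma \ref{euler} and Propositions \ref{withcusp} and \ref{nocusp} settle the patterns with both labels. Proposition \ref{one} settles the others.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C}]
The number $d$ is even, since $\chi(F_+)+\chi(F_-)=2-2g$. A balanced pattern has an even number $c\ge d$ of cusps. Conversely, for each even $c\ge d$ we obtain a balanced pattern by placing $c$ cusps with suitable signs on one component of $\G$. If $c>0$, it is realizable. If $c=0$ and $\G$ is disconnected, we may use both labels, and again it is realizable. If $c=0$ and $\G$ is connected, Proposition \ref{one} applies.
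\end{proof}

\section{Proof of Theorem \ref{A}}

To have few cusps on a single fold curve, we need an unknotted curve that divides the genus as evenly as possible.

\begin{lemma}\label{half}
For each integer $a$ with $0\le a\le g$, the surface $F$ contains a compact connected subsurface of genus $a$ whose boundary is a single unknotted curve.
\end{lemma}

\begin{proof}
We use induction on $g$. If $g=0$, take a small disc. Let $g>0$. By passing to complements we may assume that $a\le\lfloor g/2\rfloor$.

By the Loop Theorem, $F$ has a compressing disc whose boundary is essential in $F$; compare \cite[Lemma 2]{H}. Compress along it. The result is either a connected surface of genus $g-1$, or two surfaces of positive genera with sum $g$. In both cases some component $F'$ has genus $g'$ with $\lfloor g/2\rfloor\le g'<g$. Apart from one or two discs created by the compression, $F'$ lies in $F$.

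By induction $F'$ contains a subsurface $A$ of genus $a$ with one unknotted boundary curve. Since $F'$ is connected, an isotopy of $F'$ moves the one or two discs into the complement of $A$. The inverse isotopy moves $A$ off the discs, and so into $F$. It does not change the knot type of $\partial A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
By Lemma \ref{half}, there is a splitting along one unknotted curve in which $F_+$ has genus $\lfloor g/2\rfloor$. The difference $\chi(F_+)-\chi(F_-)$ is $0$ if $g$ is even, and $2$ if $g$ is odd.

Transferring a small disc from $\Int F_\pm$ to $F_\mp$ adds a split unknot to $\G$ and changes this difference by $\mp2$. With $n-1$ such transfers we obtain a splitting along an $n$-component unlink that has $d=0$ if $n\equiv g+1\pmod2$, and $d=2$ otherwise. Corollary \ref{C} now realizes cases (1) and (2).

Conversely, the number of cusps is always even. If it is zero, Lemma \ref{euler} gives $\chi(F_+)=\chi(F_-)=1-g$. An orientable compact surface with $n$ boundary circles has Euler characteristic congruent to $n$ modulo $2$, so $n\equiv g+1\pmod 2$.

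Finally, by Proposition \ref{one}, the case $n=1$, $c=0$ occurs exactly when $F$ has a product splitting along an unknot. This is condition (3).
\end{proof}

\section{Spheres with three fold curves}\label{s:check}

Consider three parallel circles on a sphere, with no cusps. Write $\mathsf X$ for convex and $\mathsf C$ for concave. Up to reversal, Theorem \ref{B} realizes four label sequences:
\[
\mathsf{XCX},\qquad\mathsf{XXC},\qquad\mathsf{CXC},\qquad\mathsf{XCC}.
\]
Labels are preserved by reflections and by the regular isotopies of \cite{MN}. So there are at least four regular isotopy classes up to reflection. Theorem 1.4 in the arXiv version of \cite{MN} states that there are exactly three. Because of this conflict, we construct the four spheres directly, using only Lemma \ref{crit}.

The first two are surfaces of revolution. A solid hourglass gives $\mathsf{XCX}$. A hollow ball with a narrow hole drilled through the top of its shell gives $\mathsf{XXC}$.

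For $\mathsf{CXC}$, drill the hole through the side of the shell instead. In increasing order of height, the critical points of $z|_F$ are two minima $a_-,a_+$, two saddles $s_+,s_-$, and two maxima $b_-,b_+$. The subscript is the sign in $\nu=\pm\partial_z$. The points $a_+$ and $b_-$ are the bottom and top of the cavity, and the saddles are the bottom and top of the hole.

A level set between the saddles is a single circle. So we can choose an upward gradient-like field $W$ on $F$ for which the two ascending separatrices of $s_+$ and the two descending separatrices of $s_-$ cross this circle alternately. The former then end at $b_-$ and $b_+$, and the latter at $a_-$ and $a_+$.

Let $D$ be a thin disc neighbourhood of the arc formed by the descending separatrices of $s_-$, with $W$ pointing outwards along $\partial D$. To define $F_-$, remove from $D$ a small disc about $a_+$ and add a small disc about $b_-$, both bounded by level curves. Conditions (i) and (ii) hold. The field $W$ points into $F_+$ along $\partial D$, and into $F_-$ along the two small circles. This gives $\mathsf{CXC}$.

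For $\mathsf{XCC}$, add a small upturned horn to the wall of the cavity, at a height between $s_-$ and $b_-$. This creates a saddle $s'$ and a maximum $b'$, both with $\nu=\partial_z$. The level circle of the cavity just below the horn contains an open arc of orbits coming from $a_+$. Choose $W$ above this circle so that both descending separatrices of $s'$, and all orbits tending to $b_-$, pass through that arc.

The descending separatrices of $s'$ now form a loop through $a_+$. The ascending separatrices of $s_+$ form a disjoint arc from $b'$ to $b_+$. Let $F_+$ be the union of a thin annulus about the loop, with $W$ pointing outwards, and a thin disc about the arc, with $W$ pointing inwards. Again (i) and (ii) hold. The boundary of the disc is convex and both boundary curves of the annulus are concave. This gives $\mathsf{XCC}$.

\end{document}
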